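\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\low}{\operatorname{low}}
\newcommand{\ini}{\operatorname{in}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Automorphisms of definite and Lorentzian lattice vertex superalgebras}
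\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An integral lattice determines a graded vertex superalgebra over every commutative ring. We determine its homogeneous automorphisms over every field when the lattice is positive definite or Lorentzian, even or odd. For an even Lorentzian lattice, the group is an extension of the outer automorphism group of the lattice by a Kac--Moody group, and the same quotient is the group of components over the integers. For a positive definite lattice we find the whole group scheme, which fails to be flat exactly when there is a vector of norm one.
\end{abstract}

\maketitle

\tableofcontents

\subsection*{Introduction}

Borcherds attached a vertex algebra $V_L$ over $\bZ$ to an even lattice $L$ of any signature \cite{B86}, and Lorentzian lattices supply some of the most important examples. The fake monster Lie algebra, for instance, is built from the case $L = I\!I_{25,1}$. The known descriptions of the automorphism group of $V_L$, however, assume that $L$ is positive definite. In this paper we determine the group for Lorentzian lattices as well, and we allow $L$ to be odd, in which case $V_L$ is a vertex superalgebra.

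For positive definite even $L$, Dong and Nagatomo found the group over $\bC$ \cite{DN99}. Carnahan and Kobayashi extended their result to all commutative rings \cite{CK25}: the weight-preserving automorphisms form a smooth group scheme, which is the product of a normal split reductive group and a finite cover $O(\tilde L)$ of the isometry group $O(L)$. The quotient by the reductive group is $O(L)/W$, where $W$ is generated by reflections in vectors of norm 2. They ask what happens for odd lattices and for indefinite lattices, singling out $I\!I_{25,1}$. Representability has since been proved for a large class of finitely generated graded vertex algebras \cite{GMP26}, but that result needs weight spaces of finite rank and does not compute the group.

Our main result is Theorem \ref{thm:main}. It says that for positive definite or Lorentzian $L$, and any field $k$, the group is generated by a torus, root groups, and lifts of isometries. For even Lorentzian $L$, the place of the reductive group is taken by the Kac--Moody group $G_L(k)$ attached to the reflection group of $L$. For example, we obtain an exact sequence
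\[ 1 \to G_L(k) \to \Aut V_{L,k} \to Co_\infty \times \bZ/2\bZ \to 1 \qquad (L = I\!I_{25,1}), \]
where the Dynkin diagram of $G_L$ is the Leech lattice and $Co_\infty$ is its group of affine isometries. Imaginary roots give many derivations of $V_{L,k}$, but they give no further automorphisms. Kumar has proved a related statement about locally nilpotent elements of Borcherds algebras \cite{Ku22}. Over general rings we find the group of components, and for positive definite $L$ the entire group scheme.

Odd lattices behave unexpectedly at the prime 2. Over $\bC$, the positive definite case is within reach of \cite{DN99} once free fermions are split off as in \cite{GSch88}, and we claim no novelty there. In characteristic 2, each vector $\gamma$ of norm one produces an extra root $2\gamma$, and we show that there are no other extra roots. We also treat lattices of arbitrary signature that have no roots. Lattices with roots and with two or more negative directions remain open.

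The proofs in \cite{DN99} and \cite{CK25} rest on conjugacy of tori in an algebraic group, which is unavailable when weight spaces have infinite rank. We study instead the vectors $v$ of weight $n$ for which $Y(v,z)v$ is divisible by $z^{2n}$. The images of the generators $e^\lambda$ have this property. We show that the edges of the Newton polytope of such a vector are parallel to roots, provided the polytope lies in a light cone or $L$ is positive definite, and that root groups can then shrink the polytope to a point. The models for this argument are the Peterson--Kac theorem that highest weight orbits are cut out by quadrics \cite{PK83}, and the root-edge polytopes of Gelfand and Serganova \cite{GS87}. The main difficulty is to control the vertices and edges in positive characteristic, which we do in Lemmas \ref{lem:order} and \ref{lem:tangent}.

Our proof is independent of the main theorem of \cite{CK25}. Normality is deduced there by identifying the Lie algebra of the reductive group with the weight one space. The natural map between them is the inclusion $L \subset L^\vee$ on Cartan subalgebras, so it is not an isomorphism at primes dividing $\det L$. We do not use this identification, and so we confirm their theorem at those primes too.

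\subsection*{Overview of the paper}

In section 1, we recall the lattice construction and define the automorphism functor.

In section 2, we construct the automorphisms that will generate the group.

In section 3, we study extremal vectors and their Newton polytopes.

In section 4, we compute the group, first over fields and then over rings, and assemble the main theorem.

In section 5, we list what is left open.

\section{Review of lattice vertex superalgebras over commutative rings}

\subsection{The lattice construction}

A \textbf{lattice} is a free abelian group $L$ of finite rank $r \geq 1$ with a nondegenerate symmetric $\bZ$-valued bilinear form. We write $\lambda^2 = (\lambda,\lambda)$ for the norm and $L^\vee \subset L_\bQ$ for the dual lattice. We call $L$ \textbf{Lorentzian} if its signature is $(r-1,1)$. For vertex algebras over rings we follow \cite[section 1]{CK25}, with the usual signs in the super case.

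Let $S_\bQ$ be the symmetric algebra on the elements $h(-n)$, for $h \in L_\bQ$ and $n \geq 1$. It is graded by \textbf{level}, with $h(-n)$ of level $n$. For $n \geq 1$, let $h(n)$ be the derivation taking $h'(-m)$ to $n\delta_{n,m}(h,h')$. Put
\[ E_\lambda(z) = \exp\Big(\sum_{n>0} \frac{\lambda(-n)}{n}z^n\Big) = \sum_{n \geq 0} s_{\lambda,n}z^n, \qquad \Delta_\xi(x) = \exp\Big(-\sum_{n>0} \frac{\xi(n)}{n}x^n\Big). \]
The $s_{\lambda,n}$ with $\lambda \in L$ generate a subring $S$. Since $E_{\lambda+\mu} = E_\lambda E_\mu$, it is the polynomial ring over $\bZ$ on the $s_{\gamma_i,n}$ with $n \geq 1$, for any basis $\{\gamma_i\}$ of $L$. The operator $\Delta_\xi(x)$ is the ring homomorphism given by
\[ \Delta_\xi(x)E_\lambda(z) = (1-xz)^{(\xi,\lambda)}E_\lambda(z). \]
It is therefore defined over $\bZ$ if $\xi \in L^\vee$, and over $\bZ[1/2]$ if $\xi \in \frac12 L^\vee$. Its $x^j$-coefficient lowers the level by $j$.

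\begin{defn}
Let $V_L = \bigoplus_{\lambda \in L}\pi_\lambda$, where $\pi_\lambda = Se^\lambda$, and let $V_{L,R} = V_L \otimes R$. If $f \in S$ has level $m$, then $fe^\lambda$ has \textbf{degree} $\lambda$, level $m$, \textbf{weight} $m + \lambda^2/2$, and parity $\lambda^2$. The operators $\Delta_\xi(x)$ act on $\pi_\lambda$ through $S$, and $h(0)$ acts on it by $(h,\lambda)$.
\end{defn}

Fix a bimultiplicative $\epsilon: L \times L \to \{\pm 1\}$ with $\epsilon(\lambda,\mu)\epsilon(\mu,\lambda) = (-1)^{(\lambda,\mu)+\lambda^2\mu^2}$. By \cite{B86} and \cite[section 5.4]{K98}, $V_{L,\bQ}$ is a vertex superalgebra with $\unit = e^0$, with $Y(h(-1)\unit,z) = \sum h(n)z^{-n-1}$, and with
\begin{equation} \label{eq:Y}
Y(e^\lambda,z)fe^\mu = \epsilon(\lambda,\mu)\,z^{(\lambda,\mu)}E_\lambda(z)\big(\Delta_\lambda(z^{-1})f\big)e^{\lambda+\mu}.
\end{equation}
Up to isomorphism it does not depend on $\epsilon$. Iterating \eqref{eq:Y} gives
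\begin{equation} \label{eq:product}
Y(e^{\lambda_1},z_1)\cdots Y(e^{\lambda_j},z_j)e^\mu = \pm\prod_{i<l}(z_i-z_l)^{(\lambda_i,\lambda_l)}\prod_i z_i^{(\lambda_i,\mu)}E_{\lambda_i}(z_i)\; e^{\mu+\sum\lambda_i}.
\end{equation}
By \eqref{eq:Y}, $V_L$ is stable under the modes of each $e^\lambda$. By \eqref{eq:product} with $\mu = 0$, it is spanned by products of such modes applied to $\unit$. Hence $V_L$ is a vertex superalgebra over $\bZ$, generated by the $e^{\pm\gamma_i}$ for any basis $\{\gamma_i\}$ (compare \cite{DG12}).

\begin{lem} \label{lem:delta}
Let $k$ be a field, and work in $V = V_{L,k}$.
\begin{enumerate}
\item If $a$ has degree $\beta$ and $\xi \in L^\vee$, then
\[ \Delta_\xi(x)Y(a,z) = (1-xz)^{(\xi,\beta)}\,Y\Big(\Delta_\xi\Big(\frac{x}{1-xz}\Big)a,z\Big)\Delta_\xi(x). \]
If $2 \neq 0$ in $k$, this also holds for $\xi \in \frac12 L^\vee$.
\item If $f \in S \otimes k$ satisfies $\Delta_\xi(x)f = f$ for all $\xi \in L^\vee$, then $f \in k$.
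\item If $w \neq 0$ has degree $\nu$ and $Y(e^\mu,z)w \in z^lV[[z]]$, then $l \leq (\mu,\nu)$.
\end{enumerate}
\end{lem}
\begin{proof}
Over $\bQ$, the commutator formula reads $[\xi(n),Y(a,z)] = \sum_{j \geq 0}\binom{n}{j}z^{n-j}Y(\xi(j)a,z)$. The sum $\sum_{n>0}\binom{n}{j}z^{n-j}x^n/n$ equals $-\log(1-xz)$ for $j=0$, and $\frac1j(\frac{x}{1-xz})^j$ for $j>0$. Exponentiating gives (1) over $\bQ$, hence over $\bZ$ or $\bZ[1/2]$, hence over $k$.

For (2), we may assume $k$ is algebraically closed. Then $S \otimes k$ is the ring of polynomial functions on the group $\Hom(L,1+zk[[z]])$, and $\Delta_\xi(c)$ is translation by $\lambda \mapsto (1-cz)^{(\xi,\lambda)}$. Polynomials over $k$ split into linear factors, so these elements generate the group modulo any power of $z$. Thus $f$ is constant.

For (3), apply \eqref{eq:Y}. The series $E_\mu(z)$ is invertible, and $\Delta_\mu(z^{-1})w$ is a polynomial in $z^{-1}$ with constant term $w$.
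\end{proof}

\subsection{The automorphism functor}

\begin{defn}
A linear map is \textbf{homogeneous} if it preserves weights. For a commutative ring $R$, let $A_L(R)$ be the group of homogeneous automorphisms of the vertex superalgebra $V_{L,R}$.
\end{defn}

\begin{lem} \label{lem:representable} (compare \cite{CK25}, \cite{GMP26})
The functor $A_L$ is an ind-affine ind-scheme over $\bZ$. If $L$ is positive definite, it is an affine group scheme of finite type.
\end{lem}
\begin{proof}
Write $V_L$ as a quotient of the free algebra on the $e^{\pm\gamma_i}$ with a distinguished element $\unit$ and bilinear products $a_nb$. This presentation survives base change. A homogeneous endomorphism is thus a choice of finitely many vectors of prescribed weights satisfying the relations, and each relation is polynomial in their coordinates. An automorphism is a pair of mutually inverse endomorphisms. The weight spaces are free, and they have finite rank if $L$ is positive definite.
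\end{proof}

\section{Symmetries coming from the lattice}

\subsection{The torus and lifts of isometries}

The torus $T = \Hom(L,\bG_m)$ acts on $V_L$ through the grading by degree. Let $O(\hat L)$ be the group of automorphisms of $V_L$ of the form $e^\lambda \mapsto \pm e^{\sigma\lambda}$, with $\sigma \in O(L)$. Every $\sigma$ occurs, because the symmetric cocycle $\epsilon(\sigma\lambda,\sigma\mu)\epsilon(\lambda,\mu)$ on a free abelian group is a coboundary.

\begin{defn}
Let $O(\tilde L) = T[2]\cdot O(\hat L) \subset A_L$. This group scheme is an extension of the constant group $O(L)$ by $T[2] = \Hom(L,\mu_2)$, as in \cite{CK25}. For a field $k$, let $N(k) = T(k)O(\hat L)$.
\end{defn}

\begin{lem} \label{lem:monomial}
Let $g$ be an endomorphism of $V_{L,k}$, where $k$ is a field. Then $ge^\lambda \neq 0$ for all $\lambda$. If $ge^\lambda \in ke^\mu$ and $ge^{-\lambda} \in ke^\nu$, then $\nu = -\mu$. If $ge^{\pm\lambda_i} \in ke^{\pm\mu_i}$ for a basis $\{\lambda_i\}$ of $L$, then $g \in N(k)$.
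\end{lem}
\begin{proof}
The first two claims hold because $\pm\unit$ is a coefficient of $Y(e^\lambda,z)e^{-\lambda}$. For the third, applying $g$ to $Y(e^{\lambda_i},z)e^{\pm\lambda_j}$ shows that $\pm(\mu_i,\mu_j) \geq \pm(\lambda_i,\lambda_j)$. So $\lambda_i \mapsto \mu_i$ preserves the form, and it is bijective by comparison of determinants. After composing with an element of $N(k)$, we may assume that $g$ fixes each $e^{\lambda_i}$ and scales each $e^{-\lambda_i}$. The scalars are 1 because $g\unit = \unit$, so $g$ is the identity.
\end{proof}

\subsection{Free fermions}

Suppose $L$ is an orthogonal sum $\bZ^q \oplus L'$, where $\bZ^q$ has an orthonormal basis, so that $V_L = V_{\bZ^q} \otimes V_{L'}$. Let $M$ be the span of the $2q$ vectors $e^\gamma$ with $\gamma \in \bZ^q$ of norm one. The formula $a_0b = B(a,b)\unit$ defines a symmetric form on $M$, which is a sum of $q$ hyperbolic planes. Let $O(M,B)$ be the group scheme of linear automorphisms preserving this \emph{bilinear} form.

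\begin{lem} \label{lem:fermions}
The group $O(M,B)$ acts on $V_L$ by homogeneous automorphisms that fix $V_{L'}$. If $L'$ is positive definite and has no vectors of norm one, then $A_L = O(M,B) \times A_{L'}$.
\end{lem}
\begin{proof}
The boson-fermion correspondence \cite[section 5.2]{K98} identifies $V_{\bZ^q,\bQ}$ with the exterior algebra on $M \otimes t^{-1}\bQ[t^{-1}]$. For $a \in M$ and $n \geq 1$, the mode $a_{-n}$ is multiplication by $at^{-n}$, and $a_{n-1}$ is the contraction taking $bt^{-m}$ to $\delta_{n,m}B(a,b)$. Since $M$ generates $V_{\bZ^q}$, the same description holds over $\bZ$, and so over any ring. A point $g$ of $O(M,B)$ acts on the exterior algebra and conjugates $a_n$ to $(ga)_n$. Since $M$ generates, it is a vertex superalgebra automorphism.

Under the second hypothesis, $M$ is the whole space of weight $1/2$, so each point of $A_L$ restricts to a point of $O(M,B)$. If the restriction is trivial, the automorphism commutes with the modes of $M$. It then preserves the joint kernel $\unit \otimes V_{L'}$ of the contractions, and so comes from $A_{L'}$.
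\end{proof}

\subsection{Root groups}

\begin{defn}
Let $\Phi = \{\beta \in L \mid \beta^2 = 2\}$. For a field $k$, the set of \textbf{roots} is
\[ \Phi_k = \begin{cases} \Phi & \text{if } 2 \neq 0 \text{ in } k, \\ \Phi \cup \{2\gamma \mid \gamma \in L,\ \gamma^2 = 1\} & \text{if } 2 = 0 \text{ in } k. \end{cases} \]
Write $w_\beta \in O(L)$ for the reflection in a root $\beta$. Let $W$ and $W_k$ be the normal subgroups of $O(L)$ generated by the reflections in $\Phi$ and in $\Phi_k$.
\end{defn}

The only roots proportional to a root $\beta$ are $\pm\beta$.

For $\beta \in \Phi$, put $x_\beta(t) = \exp(te^\beta_0)$. The derivation $e^\beta_0$ is homogeneous, and it is locally nilpotent because $(\lambda+j\beta)^2 \to \infty$ as $j \to \infty$. The exponential is defined over $\bZ[t]$, as observed in \cite{B86}. To see this, it suffices to check it on the generators $e^\mu$. By \eqref{eq:product}, $(e^\beta_0)^je^\mu$ is the residue of $\prod_{i<l}(z_i-z_l)$ times an antisymmetric series with coefficients in $V_L$. The $j!$ monomials of the first factor contribute equally, so the residue is divisible by $j!$.

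For $\beta = 2\gamma$ with $\gamma^2 = 1$ and $2 = 0$ in $k$, we have $L = \bZ\gamma \oplus \gamma^\perp$. The map $e^\gamma \mapsto e^\gamma$, $e^{-\gamma} \mapsto e^{-\gamma}+te^\gamma$ preserves $B$, and we let $x_\beta(t)$ be the automorphism that Lemma \ref{lem:fermions} attaches to it.

In both cases $x_\beta(t)$ is additive in $t$, and its $t^j$-coefficient shifts degrees by $j\beta$. Its $t$-coefficient is a derivation $D_\beta$. We write $U_\beta = \{x_\beta(t) \mid t \in k\}$.

\begin{lem} \label{lem:root-groups}
Let $\beta \in \Phi_k$ and $\mu \in L$.
\begin{enumerate}
\item If $(\beta,\mu) \geq 0$, then $U_\beta$ fixes $e^\mu$. If $(\beta,\mu) < 0$, then $D_\beta e^\mu \neq 0$.
\item The group generated by $U_\beta$ and $U_{-\beta}$ contains an element $n_\beta \in N(k)$ lifting $w_\beta$.
\item An element of $N(k)$ lifting $\sigma$ conjugates $U_\beta$ to $U_{\sigma\beta}$.
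\end{enumerate}
\end{lem}
\begin{proof}
If $(\beta,\mu) \geq 0$ and $j>0$, then $\pi_{\mu+j\beta}$ has no vectors of weight $\mu^2/2$. Suppose $(\beta,\mu)<0$. For $\beta \in \Phi$, we have $D_\beta e^\mu = \pm s_{\beta,-1-(\beta,\mu)}e^{\mu+\beta}$, which is nonzero because $\beta$ is primitive. For $\beta = 2\gamma$, put $n = -(\gamma,\mu)$. Then $e^{-n\gamma} = e^{-\gamma}_{-n}\cdots e^{-\gamma}_{-1}\unit$, and $D_\beta$ takes this to a sum of $n$ distinct basis monomials of the exterior algebra. This proves (1).

For $\beta \in \Phi$, the operators $e = e^\beta_0$, $f = \epsilon(\beta,-\beta)e^{-\beta}_0$ and $\beta(0)$ form an $\mathfrak{sl}_2$-triple. Hence $n_\beta = \exp(e)\exp(-f)\exp(e)$ takes $\pi_\mu$ to $\pi_{w_\beta\mu}$, and takes $e^\mu$ to $\pm e^{w_\beta\mu}$ by weight. For $\beta = 2\gamma$, the element $n_\beta = x_\beta(1)x_{-\beta}(1)x_\beta(1)$ exchanges $e^{\gamma}$ and $e^{-\gamma}$ and fixes $V_{\gamma^\perp}$. This proves (2), and (3) follows from the definitions.
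\end{proof}

\begin{defn}
Let $G_L(k) \subset A_L(k)$ be the subgroup generated by $T(k)$ and the $U_\beta$ for $\beta \in \Phi_k$.
\end{defn}

\section{Extremal vectors}

In this section $k$ is a field, $V = V_{L,k}$, and we write $\pi_\lambda$ for $\pi_\lambda \otimes k$. The signature of $L$ is arbitrary until section \ref{sec:straightening}.

\begin{defn}
A nonzero vector $v$ of weight $n$ is \textbf{extremal} if $Y(v,z)v \in z^{2n}V[[z]]$. The \textbf{support} of a vector $v$ is the set of degrees of its nonzero components, and the \textbf{Newton polytope} $P(v) \subset L_\bR$ is the convex hull of the support. For $\xi \in L_\bR$, let $\ini_\xi v$ be the sum of those components of $v$ whose degree $\mu$ minimizes $(\xi,\mu)$.
\end{defn}

By \eqref{eq:Y} and Lemma \ref{lem:monomial}, $ge^\lambda$ is extremal for every homogeneous endomorphism $g$. Taking the components on which $\xi$ is as small as possible gives
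\begin{equation} \label{eq:initial}
Y(v,z)w \in z^lV[[z]] \quad \Longrightarrow \quad Y(\ini_\xi v,z)\ini_\xi w \in z^lV[[z]].
\end{equation}
In particular, the part of an extremal vector supported on a face of its polytope is extremal.

\subsection{Vertices}

It is convenient to set $z=1$. For $a \in \pi_\beta$ and $b \in \pi_\gamma$, let $a*b = Y(a,1)b$, an element of the completion of $\pi_{\beta+\gamma}$ with respect to level. If $a$ and $b$ have levels $m$ and $m'$, then
\begin{equation} \label{eq:level}
\text{the $z^j$-coefficient of $Y(a,z)b$ has level } j+m+m'-(\beta,\gamma),
\end{equation}
so no information is lost. Let $\low(w)$ be the least level occurring in $w$, with $\low(0) = \infty$. When $\xi$ is fixed, we write $\Delta_\xi(x)a = \sum_s x^sa^{[s]}$.

Since the $x^j$-coefficient of $\Delta_\xi(x)$ lowers levels by $j$, we have the following principle. Suppose that $p \in k[[x]]$, and that $Q(x) = p(x)\Delta_\xi(x)w$ is a polynomial in $x$ of degree at most $d$. Then
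\begin{equation} \label{eq:principle}
\low(w) \leq d + \low(q) \quad \text{for every linear combination $q$ of the coefficients of $Q$.}
\end{equation}

\begin{lem} \label{lem:order}
Let $a \in \pi_\beta$ be nonzero, of level $m$ and weight $n$, and suppose $Y(a,z)a \in z^lV[[z]]$. Then $l \leq 2n$, and the inequality is strict if $m>0$.
\end{lem}
\begin{proof}
Let $\mathcal{U}$ be the group of operators generated by the $\Delta_\xi(c)$, for $\xi \in L^\vee$ and $c \in k$. It commutes with every $\Delta_\xi(x)$. For nonzero $a \in \pi_\beta$ and $b \in \pi_\gamma$, put
\[ H(a,b) = \sup_{u,u' \in \mathcal{U}} \low(ua*u'b). \]
Fix $\xi \in L^\vee$, and let $i$ and $j$ be the degrees in $x$ of $\Delta_\xi(x)a$ and $\Delta_\xi(x)b$. By Lemma \ref{lem:delta}(1),
\[ (1-x)^{i-(\xi,\beta)}\Delta_\xi(x)(a*b) = \sum_{s \leq i}x^s(1-x)^{i-s}\,a^{[s]}*\Delta_\xi(x)b. \]
This is a polynomial of degree at most $i+j$. Its value at $x=1$ is $a^{[i]}*\Delta_\xi(1)b$, and its $x^{i+j}$-coefficient is $\pm(\Delta_\xi(-1)a)*b^{[j]}$. Replacing $a,b$ by $ua,u'b$ does not change $i$ or $j$, so \eqref{eq:principle} gives
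\begin{equation} \label{eq:steps}
H(a,b) \leq i+j+H(a^{[i]},b), \qquad H(a,b) \leq i+j+H(a,b^{[j]}).
\end{equation}

Let $\kappa(a)$ be the largest degree of $\Delta_\xi(x)a$ as $\xi$ ranges over $L^\vee$. We claim that $H(a,a) \leq 4m-\kappa(a)$ when $a$ has level $m$. For $m=0$ both sides vanish. For $m>0$, we have $\kappa = \kappa(a) > 0$ by Lemma \ref{lem:delta}(2). Choose $\xi$ attaining $\kappa$, and put $a' = a^{[\kappa]}$, which is nonzero of level $m-\kappa$. By \eqref{eq:steps} and induction,
\[ H(a,a) \leq 2\kappa+H(a',a) \leq 3\kappa+\kappa(a')+H(a',a') \leq 3\kappa+4(m-\kappa) = 4m-\kappa. \]
This proves the claim. Now \eqref{eq:level} gives $l+2m-\beta^2 \leq 4m-\kappa(a)$, that is, $l \leq 2n-\kappa(a)$.
\end{proof}

\begin{cor} \label{cor:vertices}
If $v$ is extremal of weight $n$ and $\mu$ is a vertex of $P(v)$, then $\mu^2 = 2n$, and the component of $v$ in degree $\mu$ is a multiple of $e^\mu$.
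\end{cor}
\begin{proof}
The component is extremal by \eqref{eq:initial}, so it has level zero.
\end{proof}

\subsection{Edges and derivations}

The next lemma solves the linearization of the extremal condition at $e^\mu$, in directions of positive norm.

\begin{lem} \label{lem:tangent}
Let $\mu,\beta \in L$ with $\beta^2>0$. Suppose $u \in \pi_{\mu+\beta}$ is nonzero of weight $\mu^2/2$, and
\[ Y(e^\mu,z)u+Y(u,z)e^\mu \in z^{\mu^2}V[[z]]. \]
Then $\beta \in \Phi_k$, and $u$ is a multiple of $D_\beta e^\mu$.
\end{lem}
\begin{proof}
The level $m = -(\mu,\beta)-\beta^2/2$ of $u$ is a non-negative integer, so $\beta^2$ is even and $(\mu,\beta)<0$. Put $F = e^\mu*u+u*e^\mu$. By \eqref{eq:level}, the hypothesis says that $\low(F) \geq 2m+\beta^2/2$.

Take any $\xi$ allowed in Lemma \ref{lem:delta}(1) for which $c = -(\xi,\beta)$ is a positive integer. Let $i \leq m$ be the degree of $\Delta_\xi(x)u$. Then
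\[ (1-x)^{i+c-(\xi,\mu)}\Delta_\xi(x)F = (1-x)^{i+c}\,e^\mu*\Delta_\xi(x)u+\sum_{s \leq i}x^s(1-x)^{i-s}\,u^{[s]}*e^\mu. \]
This is a polynomial of degree at most $2i+c$, and its $x^{2i+c}$-coefficient is $\pm e^\mu*u^{[i]}$. By Lemma \ref{lem:delta}(3) and \eqref{eq:level}, we have $\low(e^\mu*u^{[i]}) \leq m-i$. So \eqref{eq:principle} gives $2m+\beta^2/2 \leq m+i+c$, that is,
\begin{equation} \label{eq:key}
(m-i)+\beta^2/2 \leq c.
\end{equation}

Write $\beta = d\gamma$ with $\gamma$ primitive and $d>0$, and choose $\xi \in L^\vee$ with $(\xi,\gamma) = -1$. Then $c=d$, and \eqref{eq:key} gives $d\gamma^2 \leq 2$. Since $\beta^2$ is even, $(d,\gamma^2)$ is $(1,2)$ or $(2,1)$. In the second case, if $2 \neq 0$ in $k$, we could use $\xi/2$ instead, and \eqref{eq:key} would give $2 \leq 1$. Hence $\beta \in \Phi_k$.

In both cases $\beta^2/2 = d$, so \eqref{eq:key} forces $i=m$. Thus $u \mapsto u^{[m]}$ is an injective linear map from the space of solutions to the line $ke^{\mu+\beta}$. Applying the derivation $D_\beta$ to $Y(e^\mu,z)e^\mu$ shows that $D_\beta e^\mu$ is a solution, and it is nonzero by Lemma \ref{lem:root-groups}.
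\end{proof}

\begin{prop} \label{prop:edges}
Suppose $v$ is extremal and $P(v)$ is a segment whose direction has positive norm. Let $\mu$ be either endpoint. Then there is a root $\beta$, pointing from $\mu$ along the segment, such that $v \in k^\times U_\beta e^\mu$. The other endpoint is $w_\beta\mu$.
\end{prop}
\begin{proof}
By Corollary \ref{cor:vertices}, we may scale $v$ so that its component in degree $\mu$ is $e^\mu$. Let $u \in \pi_{\mu+\beta}$ be the next nonzero component along the segment. The part of $Y(v,z)v$ in degree $2\mu+\beta$ is $Y(e^\mu,z)u+Y(u,z)e^\mu$. So by Lemma \ref{lem:tangent}, $\beta$ is a root and $u = tD_\beta e^\mu$ for some $t \in k$.

The vector $x_\beta(-t)v$ is extremal, and its support consists of $\mu$ and possibly some points $\mu+c\beta$ with $c>1$. If there were such points, the same argument would make some $c\beta$ a root. Hence $x_\beta(-t)v = e^\mu$. The other endpoint has norm $\mu^2$, so it is $w_\beta\mu$.
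\end{proof}

\begin{prop} \label{prop:derivations}
Let $D$ be a nonzero homogeneous derivation of $V$ that shifts degrees by $\beta$.
\begin{enumerate}
\item If $\beta = 0$, then $D \in \Lie T_k$.
\item If $(\mu,\beta)<0$, then $De^\mu \neq 0$.
\item If $\beta^2>0$, then $\beta \in \Phi_k$ and $D \in kD_\beta$.
\end{enumerate}
Every homogeneous derivation is a finite sum of derivations that shift degrees by a fixed vector.
\end{prop}
\begin{proof}
If $\beta=0$, then $De^\lambda = c(\lambda)e^\lambda$, and $c$ is additive by \eqref{eq:Y}. For (2), suppose $De^\mu = 0$. For every $\nu$ we have $Y(e^\mu,z)De^\nu = DY(e^\mu,z)e^\nu \in z^{(\mu,\nu)}V[[z]]$. Since $(\mu,\nu+\beta)<(\mu,\nu)$, Lemma \ref{lem:delta}(3) gives $De^\nu = 0$, so $D=0$. For (3), choose $\mu$ as in (2). Lemma \ref{lem:tangent} applies to $De^\mu$, so some $D-tD_\beta$ kills $e^\mu$, and it vanishes by (2). The last claim holds because $V$ is finitely generated.
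\end{proof}

\subsection{Straightening} \label{sec:straightening}

We now assume that $L$ is positive definite or Lorentzian. In the first case let $X = L_\bR$. In the second case let $X$ be either component of $\{\xi \in L_\bR \mid \xi^2<0\}$, so that any two vectors of $X$ have negative inner product. In both cases $X$ is an open convex cone. The Cauchy--Schwarz inequality, or its Lorentzian reverse, gives
\begin{equation} \label{eq:chord}
\mu,\mu' \in X,\quad \mu^2 = \mu'^2,\quad \mu \neq \mu' \quad \Longrightarrow \quad (\mu,\mu')<\mu^2, \ \text{ and so } (\mu-\mu')^2>0.
\end{equation}
The group $W_k$ preserves $X$. The \textbf{mirrors} $\beta^\perp$, for $\beta \in \Phi_k$, are locally finite in $X$, and they cut it into open \textbf{chambers}.

\begin{lem} \label{lem:orbit}
Let $v$ be extremal of weight $n$, with support in $X$.
\begin{enumerate}
\item Every edge of $P(v)$ is parallel to a root, and the vertices lie in a single $W_k$-orbit.
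\item For $g \in G_L(k)$, the vector $gv$ has support in $X$, and the vertices of $P(gv)$ lie in the same orbit.
\item Every point of the support with norm $2n$ is a vertex.
\end{enumerate}
\end{lem}
\begin{proof}
By Corollary \ref{cor:vertices} and \eqref{eq:chord}, Proposition \ref{prop:edges} applies to every edge. The graph of a polytope is connected, so (1) follows.

For (2), we may assume $g = x_\beta(t)$. Each point in the support of $gv$ has the form $\nu+j\beta$, with $\nu$ in the support of $v$, and both $\nu$ and $\nu+j\beta$ have norm at most $2n$. In the Lorentzian case $n<0$, and the norm is a convex function on the segment joining these points, so the segment stays in $X$. If $\xi$ is generic and $(\xi,\beta)>0$, then $\ini_\xi gv = \ini_\xi v$. So the two polytopes share a vertex.

For (3), a point $\mu$ of norm $2n$ that is not a vertex satisfies $(\mu,\mu')<\mu^2$ for every vertex $\mu'$, by \eqref{eq:chord}. It therefore cannot be a convex combination of the vertices.
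\end{proof}

\begin{prop} \label{prop:straightening}
Let $v$ be extremal with support in $X$, and let $\eta \in L_\bR$. Then $uv \in k^\times e^\mu$ for some $\mu \in L$ and some product $u$ of elements $x_\beta(t)$, where each $\beta$ satisfies $(\eta,\beta) \geq 0$ and is parallel to the affine span of $P(v)$.
\end{prop}
\begin{proof}
Let $\xi$ lie in a chamber $C$. No edge of $P(v)$ is orthogonal to $\xi$, by Lemma \ref{lem:orbit}(1). So $\xi$ attains its minimum on $P(v)$ at a single vertex $\mu_C(v)$, which depends only on $C$ because $C$ is connected. For $\mu \in X$, let $\ell(C,\mu)$ be the number of mirrors strictly separating $C$ from $\mu$. We use induction on
\[ \ell(v) = \min_C \ell(C,\mu_C(v)). \]
Choose $C$ attaining the minimum, and put $\mu = \mu_C(v)$.

If $\ell(v) = 0$, then $\mu$ lies in the closure of $C$. Letting $\xi \in C$ tend to $\mu$, we find $(\mu,\mu') \geq \mu^2$ for all vertices $\mu'$. By \eqref{eq:chord}, $\mu$ is the only vertex, and $v \in k^\times e^\mu$.

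If $\ell(v)>0$, some wall $\beta^\perp$ of $C$ strictly separates $C$ from $\mu$. Put $C' = w_\beta C$. This wall is the only mirror between $C$ and $C'$, so
\begin{equation} \label{eq:length}
\ell(C,w_\beta\mu) = \ell(C',\mu) = \ell(v)-1.
\end{equation}
Choose $\xi_0 \in X$ in the closure of $C$, lying on $\beta^\perp$ and on no other mirror. The face $P(\ini_{\xi_0}v)$ contains $\mu$ and $\mu_{C'}(v)$. These points are distinct, since otherwise \eqref{eq:length} would contradict the choice of $C$. All edges of the face are parallel to $\beta$, so it is the segment from $\mu$ to $w_\beta\mu$. In particular, $\beta$ is parallel to the affine span of $P(v)$.

Choose the sign of $\beta$ so that $(\eta,\beta) \geq 0$. Apply Proposition \ref{prop:edges} at the endpoint $\nu \in \{\mu,w_\beta\mu\}$ from which $\beta$ points along the segment. We obtain $t$ with $x_\beta(t)\ini_{\xi_0}v \in k^\times e^\nu$. Put $v' = x_\beta(t)v$, which has support in $X$ by Lemma \ref{lem:orbit}(2). Since $(\xi_0,\beta) = 0$, the operator $x_\beta(t)$ commutes with $\ini_{\xi_0}$. Therefore $\mu_C(v') = \mu_{C'}(v') = \nu$, and \eqref{eq:length} gives $\ell(v')<\ell(v)$. The affine span of $P(v')$ is contained in that of $P(v)$, so we conclude by induction.
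\end{proof}

\section{The automorphism group}

In sections \ref{sec:fields} and \ref{sec:rings}, $L$ is positive definite or Lorentzian, and $X$ is as above.

\subsection{Points over a field} \label{sec:fields}

\begin{lem} \label{lem:one-cone}
Let $g$ be a homogeneous endomorphism of $V_{L,k}$, and let $\lambda \in L$ lie in $X$ or $-X$. Then the support of $ge^\lambda$ is contained in $X$ or in $-X$.
\end{lem}
\begin{proof}
We may assume $L$ is Lorentzian. The vectors $v^\pm = ge^{\pm\lambda}$ have negative weight, so their supports lie in $X \cup -X$. Suppose the support of $v^+$ meets $X$, and take a generic $\xi \in X$. Since $\xi$ is negative on $X$ and positive on $-X$, we have $\ini_\xi v^+ \in k^\times e^\mu$ with $\mu \in X$. Let $\nu$ be the degree of $\ini_\xi v^-$. By \eqref{eq:initial} and Lemma \ref{lem:delta}(3), we have $(\mu,\nu) \geq -\lambda^2>0$, so $\nu \in -X$. The minimum of $\xi$ on the support of $v^-$ is then positive, so that support lies in $-X$. If the support of $v^+$ also met $-X$, the same argument would put the support of $v^-$ in $X$, which is impossible.
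\end{proof}

\begin{prop} \label{prop:generation}
Every homogeneous endomorphism $g$ of $V_{L,k}$ lies in $G_L(k)N(k)$.
\end{prop}
\begin{proof}
Choose a basis $\lambda_1,\ldots,\lambda_r$ of $L$ contained in $X$. For instance, extend a primitive $\lambda_1 \in X$ to a basis, and add a large multiple of $\lambda_1$ to the other vectors. By Lemma \ref{lem:monomial}, it suffices to arrange that $ge^{\pm\lambda_i} \in k^\times e^{\pm\mu_i}$ for all $i$, by multiplying $g$ on the left by elements of $G_L(k)$.

Suppose this holds for all indices $j<i$. Then $Y(e^{\pm\mu_j},z)ge^{\lambda_i} \in z^{\pm(\lambda_j,\lambda_i)}V_{L,k}[[z]]$. By Lemma \ref{lem:delta}(3), every $\nu$ in the support of $ge^{\lambda_i}$ satisfies $(\mu_j,\nu) = (\lambda_j,\lambda_i)$. In the same way, $\mu_j$ is constant on the support of $ge^{-\lambda_i}$. So any root parallel to the affine span of either support is orthogonal to $\mu_j$, and its root group fixes $e^{\pm\mu_j}$.

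By Lemma \ref{lem:one-cone} and Proposition \ref{prop:straightening}, we can therefore arrange that $ge^{\lambda_i} \in k^\times e^{\mu_i}$ for some $\mu_i$, without disturbing the earlier vectors. Now apply the same two results to the new $ge^{-\lambda_i}$, taking $\eta = \mu_i$. The root groups used also fix $e^{\mu_i}$, by Lemma \ref{lem:root-groups}(1). We arrive at $ge^{-\lambda_i} \in k^\times e^\nu$, and $\nu = -\mu_i$ by Lemma \ref{lem:monomial}.
\end{proof}

The group $O(L)$ acts properly discontinuously on $X \cup -X$ in the Lorentzian case, and it is finite in the positive definite case. We may therefore fix $\lambda_0 \in L \cap X$ with trivial stabilizer in $O(L)$.

\begin{prop} \label{prop:quotient}
The subgroup $G_L(k)$ is normal in $A_L(k)$, and $G_L(k) \cap N(k)$ is the preimage of $W_k$ in $N(k)$. Hence $A_L(k)/G_L(k) \cong O(L)/W_k$. An automorphism $g$ maps to $W_k\sigma$ if and only if the coefficient of $e^\mu$ in $ge^{\lambda_0}$ is nonzero for some $\mu \in W_k\sigma\lambda_0$.
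\end{prop}
\begin{proof}
Normality follows from Proposition \ref{prop:generation} and Lemma \ref{lem:root-groups}(3). Write $g = hn$, where $h \in G_L(k)$ and $n \in N(k)$ lifts $\sigma$. By Lemma \ref{lem:orbit}, the points of norm $\lambda_0^2$ in the support of $ge^{\lambda_0}$ are the vertices of its polytope, and they lie in $W_k\sigma\lambda_0$. Since $\lambda_0$ has trivial stabilizer, $g$ determines the coset $W_k\sigma$ in the stated way. In particular, every element of $G_L(k) \cap N(k)$ lies over $W_k$. Conversely, $G_L(k)$ contains $T(k)$ and all the $n_\beta$.
\end{proof}

We next give a presentation of $G_L(k)$ for Lorentzian $L$ with $\Phi_k = \Phi$. Fix a chamber $C$, and let $\Pi$ be the set of roots that are positive on $C$ and orthogonal to one of its walls. Distinct elements of $\Pi$ have non-positive inner product, their reflections generate $W$, and $\Phi = W\Pi$ \cite{V85}.

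Each finite subset $I \subset \Pi$ gives a Kac--Moody root datum, with Cartan matrix $((\alpha,\alpha'))_{\alpha,\alpha' \in I}$, character lattice $L$, simple roots $I \subset L$, and simple coroots $I \subset L^\vee$. Let $\mathfrak{G}_I(k)$ be the Kac--Moody group that Tits attaches to it \cite[section 3.6]{T87}. It is generated by $T(k)$ and one root group for each real root. The relations are the Steinberg commutator relations for prenilpotent pairs, together with relations involving the torus and the lifts of simple reflections.

We use the fact that these root groups form a twin root datum (\cite[section 8.4]{R02}; see \cite{CR09} for the general theory). In particular, let $B_+$ and $B_-$ be generated by $T(k)$ and the positive, respectively negative, root groups. Then $B_+ \cap B_- = T(k)$, and a subgroup strictly containing $B_+$ or $B_-$ contains a lift of a simple reflection.

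\begin{prop} \label{prop:kac-moody}
Suppose $L$ is Lorentzian and $\Phi_k = \Phi$. Then each $\mathfrak{G}_I(k)$ embeds in $G_L(k)$, compatibly with the torus and root groups, and $G_L(k)$ is the directed union of these subgroups.
\end{prop}
\begin{proof}
The operators $e^\alpha_0$, $\epsilon(\alpha,-\alpha)e^{-\alpha}_0$ and $\alpha(0)$, for $\alpha \in I$, satisfy the Chevalley--Serre relations. Indeed, each bracket that is required to vanish between root operators is the zero mode of a weight one vector whose degree has norm greater than 2. So $V_{L,\bQ}$ is an integrable module for the Kac--Moody algebra. The real root vectors are conjugates of the simple ones under the $n_\alpha$, so they act by operators $\pm D_\beta$ with $\beta \in \Phi$.

Tits's relations hold in integrable modules in characteristic zero, with the parameters taken as indeterminates. All operators involved preserve $V_L$, so the relations specialize to $k$. This gives a homomorphism $\mathfrak{G}_I(k) \to G_L(k)$, whose image is generated by $T(k)$ and the $U_{\pm\alpha}$ with $\alpha \in I$. Since $\Phi = W\Pi$, Lemma \ref{lem:root-groups} shows that these images exhaust $G_L(k)$.

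Let $K$ be the kernel, and choose $\lambda \in L \cap C$. By Lemma \ref{lem:root-groups}(1), the group $KB_\pm$ preserves the line $ke^{\pm\lambda}$. No lift of a simple reflection does so, and hence $KB_\pm = B_\pm$. Thus $K \subset T(k)$, which acts faithfully.
\end{proof}

\subsection{Points over a ring} \label{sec:rings}

Let $\cO = \bZ$ if $L$ has no vectors of norm one, and let $\cO = \bZ[1/2]$ otherwise. Then $\Phi_k = \Phi$ for every field $k$ over $\cO$. Let $\tilde W \subset O(\tilde L)$ be the preimage of $W$.

\begin{prop} \label{prop:components}
Over $\cO$, there is a homomorphism from $A_L$ to the constant group scheme $O(L)/W$ that induces the map of Proposition \ref{prop:quotient} on points over fields. Its kernel $A_L^0$ is open and closed. It satisfies $A_L^0(k) = G_L(k)$ for every field $k$ over $\cO$, and we have $A_L = A_L^0O(\tilde L)$ and $A_L^0 \cap O(\tilde L) = \tilde W$.
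\end{prop}
\begin{proof}
Let $g \in A_L(R)$. At each prime of $R$, Proposition \ref{prop:quotient} gives a coset in $O(L)/W$. The set of primes giving a particular coset is the set where at least one of certain coefficients of $ge^{\lambda_0}$ is nonzero, so it is open. The coset is thus a locally constant function on $\Spec R$, and this defines the homomorphism. Its restriction to $O(\tilde L)$ is the natural map, which is surjective on $R$-points and has kernel $\tilde W$.
\end{proof}

\begin{prop} \label{prop:reductive}
If $L$ is positive definite, then $A_L$ is smooth over $\cO$, and $A_L^0$ is the split reductive group with root datum $(L,\Phi,L^\vee,\Phi)$.
\end{prop}
\begin{proof}
Let $R$ be an Artin local $\cO$-algebra with residue field $k$. We claim that $A_L(R)$ is generated by $T(R)$, $O(\hat L)$, and the $x_\beta(t)$ with $\beta \in \Phi$ and $t \in R$. If $R = k$, this is Proposition \ref{prop:generation}. Otherwise, let $R\varepsilon$ be a minimal nonzero ideal. The generators over $R/R\varepsilon$ lift to $R$, so by induction on length it suffices to treat $g = 1+\varepsilon D$. Here $D$ is a homogeneous derivation of $V_{L,k}$. Every nonzero vector of $L$ has positive norm, so Proposition \ref{prop:derivations} shows that
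\begin{equation} \label{eq:lie}
\Lie A_{L,k} = \Lie T_k \oplus \bigoplus_{\beta \in \Phi}kD_\beta.
\end{equation}
Hence $g$ is a product of a point of $T$ and elements $x_\beta(\varepsilon t_\beta)$, which proves the claim. It follows that points of $A_L$ lift along surjections of Artin local rings. Since $A_L$ has finite type, it is smooth \cite[Tag 02HX]{Stacks}.

Now let $k$ be algebraically closed. The group $G = A^0_{L,k}$ is connected, since its points are generated by a torus and root groups. In each weight space, the lines spanned by extremal vectors form a projective variety. By Proposition \ref{prop:straightening}, this variety is a union of orbits $G\cdot ke^\mu$. By Lemma \ref{lem:orbit}, each such orbit is the locus where the coefficient of some $e^{w\mu}$, with $w \in W$, is nonzero. So the orbits are open, and therefore also closed.

By Borel's fixed point theorem, the unipotent radical of $G$ fixes a point of each orbit. Being normal, it fixes every point, and being unipotent, it then fixes every vector $e^\mu$. So it is trivial, and $A^0_L$ is reductive.

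By \eqref{eq:lie}, $T$ is a maximal torus, the roots are $\Phi$, and the root groups are the $U_\beta$. The Weyl reflection for $\beta$ is represented by $n_\beta$, which acts by $\lambda \mapsto \lambda-(\lambda,\beta)\beta$. So the coroot is $\beta \in L^\vee$. A split reductive group is determined by its root datum \cite[Exp. XXIII]{SGA3}.
\end{proof}

\subsection{Lattices of arbitrary signature}

In this subsection $L$ is any lattice. The first proof uses the familiar device of degenerating a family of automorphisms to its leading part.

\begin{prop} \label{prop:rootless}
If $\Phi_k$ is empty, then $A_L(k) = N(k)$.
\end{prop}
\begin{proof}
Let $g \in A_L(k)$, and view $\eta \in L^\vee$ as a cocharacter of $T$. Expand the automorphism $h = g^{-1}\eta(1+\tau)g$ in powers of an indeterminate $\tau$, as
\[ h = 1+\sum_{j \geq 1}\sum_{\beta \in L}\tau^jh_{j,\beta}, \]
where $h_{j,\beta}$ shifts degrees by $\beta$. On any one vector, only finitely many $\beta$ occur.

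Suppose some $\beta \neq 0$ occurs. Then one occurs on a generator $e^{\pm\gamma_i}$. Choose $\xi \in L_\bR$ that is positive on this $\beta$ and injective as a function on $L$. Let $\theta>0$ be the maximum of $(\xi,\beta)/j$ over the pairs for which $h_{j,\beta}$ is nonzero on a generator. Since $h$ respects products, $h_{j,\beta} = 0$ whenever $(\xi,\beta)>j\theta$, and
\[ y = 1+\sum_{(\xi,\beta) = j\theta}h_{j,\beta} \]
is a homogeneous endomorphism other than the identity. By injectivity of $\xi$, the $\beta$ in this sum lie on one ray. The nonzero term with least $j$ is therefore a derivation. Let $\beta$ now be its shift, and choose $\mu$ with $(\mu,\beta)<0$.

By Proposition \ref{prop:derivations}(2), $P(ye^\mu)$ is a segment from $\mu$ to $\mu+c\beta$ with $c>0$. Its endpoints have equal norm by Corollary \ref{cor:vertices}, so $c\beta^2 = -2(\mu,\beta)>0$. Then $\beta \in \Phi_k$ by Proposition \ref{prop:derivations}(3), a contradiction.

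Thus $h$ preserves degrees and weights, so each $e^\lambda$ is an eigenvector of $h$. This means that $\eta$ is constant on the support of $ge^\lambda$. As $\eta$ was arbitrary, the support is a point, and Corollary \ref{cor:vertices} and Lemma \ref{lem:monomial} finish the proof.
\end{proof}

\begin{prop} \label{prop:formal}
Let $R$ be an Artin local $\bQ$-algebra with maximal ideal $\mathfrak{m}$ and coefficient field $k$. Let $\mathfrak{g}$ be the weight one space of $V_{L,k}$ modulo the image of the translation operator $\partial$, acting by zero modes. Then $\mathfrak{g}$ acts faithfully, and $A_L(R) = \exp(\mathfrak{m} \otimes_k \mathfrak{g}) \rtimes A_L(k)$.
\end{prop}
\begin{proof}
The logarithm identifies the kernel of $A_L(R) \to A_L(k)$ with the tensor product of $\mathfrak{m}$ and the space of homogeneous derivations. We compare this space with $\mathfrak{g}$ one degree $\beta$ at a time. For $\beta = 0$, both are $L \otimes k$. For $\beta \neq 0$, choose $h \in L$ with $(h,\beta) \neq 0$, and put $a = h(-1)\unit$. A derivation $D$ with shift $\beta$ satisfies $-(h,\beta)D = [D,a_0] = (Da)_0$, so it is a zero mode. If $u$ has degree $\beta$ and $u_0 = 0$, then skew-symmetry gives $0 = u_0a \equiv -(h,\beta)u$ modulo the image of $\partial$.
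\end{proof}

The same methods locate $A_L(k)$ in the group of all automorphisms. For simple vertex operator algebras of strong CFT type in characteristic zero, a decomposition of this kind is due to Moriwaki \cite{M18}.

\begin{prop} \label{prop:inhomogeneous}
Over a field $k$, no endomorphism $g$ of $V_{L,k}$ lowers weights. Hence the group of all automorphisms is $\Aut^+ \rtimes A_L(k)$, where $\Aut^+$ consists of the automorphisms $g$ for which $g-1$ strictly raises weights.
\end{prop}
\begin{proof}
Let $v$ be the nonzero component of $ge^\lambda$ of lowest weight $n$. Then $Y(v,z)v \in z^{\lambda^2}V_{L,k}[[z]]$. By \eqref{eq:initial}, the same holds for the component of $v$ at a vertex of $P(v)$, so $n \geq \lambda^2/2$ by Lemma \ref{lem:order}. The $e^\lambda$ generate, so $g$ preserves the decreasing filtration by weight. Passing to the associated graded map is a retraction onto $A_L(k)$ with kernel $\Aut^+$.
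\end{proof}

\subsection{Main Theorem}

\begin{thm} \label{thm:main}
Let $L$ be a positive definite or Lorentzian lattice, even or odd, and let $A_L$ be the functor of homogeneous automorphisms of $V_L$.
\begin{enumerate}
\item Over any field $k$, every homogeneous endomorphism of $V_{L,k}$ is invertible, and $A_L(k) = G_L(k)O(\hat L)$. The subgroup $G_L(k)$ is normal, with quotient $O(L)/W_k$.
\item Over $\bZ[1/2]$, and over $\bZ$ if $L$ has no vectors of norm one, there is an open and closed normal subgroup $A_L^0$ whose points over any field $k$ are $G_L(k)$. It satisfies
\[ A_L = A_L^0O(\tilde L), \qquad A_L^0 \cap O(\tilde L) = \tilde W, \qquad A_L/A_L^0 \cong O(L)/W. \]
\item Suppose $L$ is Lorentzian. Unless $k$ has characteristic 2 and $L$ has a vector of norm one, $G_L(k)$ is the Kac--Moody group $\varinjlim_I \mathfrak{G}_I(k)$ with simple roots $\Pi$ and character lattice $L$. The points of $A_L$ over Artin local $\bQ$-algebras are given by Proposition \ref{prop:formal}.
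\item Suppose $L$ is positive definite, and write $L = \bZ^q \oplus L'$ where $L'$ has no vectors of norm one. Then $A_L = O(M,B) \times A_{L'}$ over $\bZ$. The group scheme $A_{L'}$ is smooth, and $A^0_{L'}$ is split reductive with root datum $(L',\Phi',L'^\vee,\Phi')$, where $\Phi' = \Phi \cap L'$. The factor $O(M,B)$ has fiber $O_{2q}$ in characteristic other than 2, and $Sp_{2q}$ in characteristic 2. In particular, $A_L$ is flat over $\bZ$ if and only if $q=0$.
\end{enumerate}
For a lattice of any signature with $\Phi_k = \emptyset$, the group $A_L(k)$ is an extension of $O(L)$ by $T(k)$.
\end{thm}
\begin{proof}
Part (1) is Propositions \ref{prop:generation} and \ref{prop:quotient}, part (2) is Proposition \ref{prop:components}, and part (3) is Propositions \ref{prop:kac-moody} and \ref{prop:formal}. For (4), a vector of norm one spans an orthogonal summand, so the decomposition of $L$ exists. We then apply Lemma \ref{lem:fermions} and Proposition \ref{prop:reductive}, taking $A_{L'}$ trivial if $L'=0$. In characteristic 2, the form $B$ is alternating and nondegenerate. So for $q>0$, the fiber dimension of $O(M,B)$ jumps from $q(2q-1)$ to $q(2q+1)$, which rules out flatness. The last statement is Proposition \ref{prop:rootless}.
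\end{proof}

\begin{rem}
For positive definite even $L$, parts (2) and (4) give the description of the group scheme in \cite{CK25}. For $L = I\!I_{25,1}$, Conway showed that $\Pi$ is a copy of the Leech lattice and that a chamber has stabilizer $Co_\infty$ \cite{C83}. Taking account of $-1$, we get $O(L)/W \cong Co_\infty \times \bZ/2\bZ$, which gives the sequence in the introduction.

In characteristic zero, $N(k)$ and the root groups fix the standard conformal vector, because $e^\beta$ is primary of weight one for $\beta \in \Phi$. The group in part (1) is then also the automorphism group of $V_{L,k}$ as a conformal vertex superalgebra.
\end{rem}

\section{Additional questions}

Theorem \ref{thm:main} leaves the following problems open.
\begin{enumerate}
\item Does $A_L(k) = G_L(k)O(\hat L)$ hold in every signature? We have neither a proof nor a counterexample when $L$ has roots and at least two negative directions. Our argument stops at \eqref{eq:chord}, since chords of the quadric need no longer have positive norm. If $J \subset L$ is isotropic and orthogonal to $\alpha \in \Phi$, the roots $\pm\alpha+J$ generate a central extension of $\mathfrak{sl}_2$ over the Laurent polynomial ring $k[J]$. This suggests a connection with the question of when $SL_2(k[J])$ is generated by elementary matrices.
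\item For Lorentzian $L$, we have described the points of $A_L^0$ over fields and over Artin local $\bQ$-algebras, but not over all rings. Is $A_L^0$ formally smooth over $\bZ$ when $L$ is even? Borcherds has constructed a smooth formal group over $\bZ$ for the fake monster Lie algebra \cite{B99}.
\item What is the group $\Aut^+$ of Proposition \ref{prop:inhomogeneous}? It is nontrivial in characteristic zero whenever $L$ has a vector of positive norm. Indeed, if $\beta^2$ is even and greater than 2, then $(e^\beta_0)^j$ raises weights linearly in $j$, while the lowest weight of $\pi_{\lambda+j\beta}$ grows quadratically. So $\exp(e^\beta_0)$ is an inhomogeneous automorphism. This applies to $V_L \otimes \bR$. The vanishing of $\Aut^+$ proved in \cite{M18} concerns a different real form, on which the invariant bilinear form is positive definite.
\end{enumerate}

\end{document}
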